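\documentclass[seceq]{ptptex}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\eq}[1]{Eq.~(\ref{eq:#1})}
\newcommand{\sect}[1]{Sec.~\ref{sec:#1}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\eT}{\epsilon_T}
\newcommand{\cA}{{\cal A}}

\title{Critical phenomena of R-charged black holes:\\ an analytic solution for arbitrary charges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abst{
We solve the critical dynamics of planar R-charged black holes in AdS$_4$, AdS$_5$ and AdS$_7$ with arbitrary charges. Near any point of the thermodynamic stability boundary, the charge susceptibility takes the model B form, and we obtain all of its coefficients analytically. We show that the gradient coefficient is strictly positive on the whole boundary, so that $\eta=0$ and $z=4$ everywhere. The boundary contains three static universality classes, and we give all their exponents. For the ${\cal N}=4$ super-Yang-Mills theory with one charge, the critical mode is $\omega/2\pi T=-\frac{32i}{27}(1+2\ln2)(q/2\pi T)^4$.
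}

\begin{document}
\maketitle

\section{Introduction}\label{sec:intro}

The AdS/CFT duality \cite{Maldacena} identifies a black hole with a thermal state of a large-$N_c$ gauge theory. When a susceptibility of the black hole diverges, one therefore expects the critical phenomena of an ordinary statistical system. R-charged black holes \cite{BCS,Cvetic} are the basic example in string theory. They describe the M2, D3 and M5-brane theories at finite chemical potentials. For the ${\cal N}=4$ super-Yang-Mills (SYM) theory with one charge, the exponents are \cite{CaiSoh,CveticGubser,MNO,Buchel,Review}
\be
(\alpha,\beta,\gamma,\delta,\nu,\eta)=\left(\frac12,\frac12,\frac12,2,\frac14,0\right),\qquad z=4~.
\label{eq:known}
\ee
The first four follow from the equation of state. The last three require the charge correlator at nonzero wave number $q$, where the metric, the gauge fields and the scalars all mix. Much less is known about this correlator:
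\begin{itemize}
\item The values of $\nu$, $\eta$ and $z$ in \eq{known} come from a numerical computation by Buchel \cite{Buchel}. For the M2 and M5-branes, Ref.~\citen{MNO} estimated $\nu$ and $\eta$ from hyperscaling, with the warning that hyperscaling may fail.
\item With several charges, the critical point becomes a critical surface \cite{CveticGubser,HarmarkObers}. Conductivities and diffusion were studied in Refs.~\citen{JMM,Jain}. Gladden, Ivo, Kovtun and Starinets \cite{GIKS1,GIKS2} obtained the $O(q^2)$ dispersion relations along three symmetric lines in the space of charges.
\item On the critical surface the $O(q^2)$ term vanishes, so the $O(q^4)$ term controls the dynamics. To our knowledge, this term has not been computed analytically for any of these black holes. The related static threshold has been found numerically in special cases \cite{GIKS2,Striped}.%
\footnote{For a holographic superconductor in the probe limit, the time-dependent Ginzburg-Landau theory is now known exactly \cite{Natsuume26}. We do not discuss that system.}
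\end{itemize}

We compute the critical correlator for all three branes and for arbitrary charges. The results are as follows.
\begin{enumerate}
\item Near any point of the critical surface, the susceptibility is \eq{chi}, which has the model B form \cite{HH}. Its gradient coefficient $\Gamma$ is the elementary integral (\ref{eq:Gamma}). For the ${\cal N}=4$ SYM, the integral is evaluated in \eq{Gamma4}.
\item $\Gamma>0$ on the entire critical surface. Thus $\eta=0$ and $z=4$ everywhere, and there is no Lifshitz point.
\item The critical surface has three kinds of points, with the static exponents (\ref{eq:table}).
\end{enumerate}
The same computation gives all charge diffusion constants away from the critical surface, \eq{D}.

Our method uses two existing ideas. One builds a diffusive mode from thermodynamic perturbations and horizon conditions \cite{DGZ}. The other uses the symplectic current to avoid solving for the corrections to the mode \cite{DKP,DK}.

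\section{Critical exponents and model B}\label{sec:modelB}

Let $\eT=(T-T_c)/T_c$ at fixed chemical potentials. The specific heat, the order parameter, the susceptibility and the correlation length $\xi$ scale as $|\eT|^{-\alpha}$, $|\eT|^{\beta}$, $|\eT|^{-\gamma}$ and $|\eT|^{-\nu}$. At $T=T_c$, the order parameter scales as the $1/\delta$ power of its source, the static susceptibility as $q^{-2+\eta}$, and the relaxation rate as $q^z$.

In model B, a conserved order parameter with source $h$ obeys
$\partial_t\psi=c_1\nabla^2(\lambda\psi-c_2\nabla^2\psi-h)$ at linear order. Its susceptibility is
\be
\chi(\omega,q)=\frac{1}{\lambda+c_2q^2-i\omega/(c_1q^2)}~,
\label{eq:modelB}
\ee
where $\lambda$ vanishes at the critical point. If $c_1$ and $c_2$ are finite and positive there, then
\be
\xi^2=c_2/\lambda~,\qquad \nu=\gamma/2~,\qquad \eta=0~,\qquad z=4~.
\label{eq:exponents}
\ee

The sign of $c_2$ is the main issue. If $c_2$ vanished, one would have a Lifshitz point with $z>4$. If it were negative, a modulated instability would set in first. In gravity the sign is not automatic, because the electrostatic potentials and the conformal factor enter the static action with negative gradient terms. So we must derive \eq{modelB} from the bulk equations and then establish the sign.

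\section{Static critical phenomena of R-charged black holes}\label{sec:static}

\subsection{The solutions}

Let $d=3,4,6$ be the boundary spacetime dimension. There are $4$, $3$ and $2$ gauge fields $A_i$, respectively. Each comes with a scalar $X_i$, to which we assign the weight $n_i=1$. For $d=6$ there is one more scalar $X_0$, with weight $n_0=1/2$ and no gauge field. We write
\be
\av{Y}:=\sum_i n_iY_i~,\qquad n:=\av{1}=\frac{2(d-1)}{d-2}=4,\ 3,\ \frac52~,\qquad b:=\frac1{n-1}=\frac{d-2}{d}~.
\ee
A plain sum runs over the gauge fields only. With $\av{\ln X}=0$ and unit AdS radius, the three Lagrangians \cite{Cvetic} are%
\footnote{We omit the terms and fields which couple through $F_i\wedge F_j$. This form vanishes to first order for the perturbations below.}
\be
16\pi G\,{\cal L}=R-\frac12\av{(\nabla\ln X)^2}-\frac14\sum_iX_i^{-2}F_i^2+\frac{(d-2)^2}{2}\left(\av{X}^2-\av{X^2}\right).
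\label{eq:action}
\ee
The planar black holes can be written as
\be
ds^2=-P^{-\frac{d-2}{d-1}}\Delta\,dt^2+P^{\frac1{d-1}}\left[\frac{dy^2}{(d-2)^2\Delta}+d\vec x^{\,2}\right],\quad
X_i=\frac{P^{1/n}}{H_i}~,\quad P=\prod_iH_i^{n_i}~,
\label{eq:ansatz}
\ee
where
\be
H_i=y+a_i~,\qquad \Delta=P-m(y+y_0)~,\qquad A_i=\frac{\mu_i\,y}{H_i}~.
\label{eq:solution}
\ee
From now on $A_i$ denotes the time component. The parameters are $y_0$ and $u_i\ge0$, with $u_0=0$:
\be
\kappa_i=u_i^2~,\quad a_i=y_0(1+\kappa_i)~,\quad my_0=P(0)~,\quad Q_i:=\mu_ia_i=u_i\sqrt{P(0)}~.
\ee
The horizon is at $y=0$. We also use $S_k:=\av{H^{-k}}$ and $w:=\Delta'(0)$.

The pressure is $m/16\pi G$. The entropy density, charge densities and temperature are
\be
s=\frac{\sqrt{P(0)}}{4G}~,\qquad \rho_i=\frac{(d-2)Q_i}{16\pi G}~,\qquad 4\pi T=\frac{(d-2)w}{\sqrt{P(0)}}~.
\ee
Thus $u_i$ is proportional to the charge per entropy. The Gibbs-Duhem relation reads
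\be
\delta m=(d-2)\Big(w\,\delta T/T+\sum_iQ_i\delta\mu_i\Big).
\label{eq:GD}
\ee
After taking variations, we set $y_0=1$ in the background. Then $a_i=1+\kappa_i$ and $m=P(0)=\prod_i(1+\kappa_i)$.

\subsection{The critical surface}

Define $\Phi(u)=\prod_i(1+u_i^2)^{b/2}$. The energy density is proportional to $(s\Phi)^{d/(d-1)}$, and $\hat\mu_i:=b\mu_i/m^{1/d}=\partial_i\Phi$. So
\be
{\cal F}(u)=\Phi(u)-\hat\mu\cdot u
\ee
is an exact Landau function at fixed pressure. Its stationary value is $4\pi T/(d\,m^{1/d})$. The energy is convex in $(s,\rho_i)$ precisely when $\Phi$ is convex. The Hessian of $\Phi$ is
\be
\partial_i\partial_j\Phi=\frac{b\,\Phi\,M_{ij}}{(1+\kappa_i)(1+\kappa_j)}~,\qquad
M_{ij}:=(1-\kappa_i)\delta_{ij}+b\,u_iu_j~.
\label{eq:M}
\ee
It is convenient to write $\delta u_i=(1+\kappa_i)\psi_i$. At fixed $m$, one then has
\be
\delta\mu_i=\sqrt m\,(M\psi)_i/a_i~.
\label{eq:dmu}
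\ee

The critical surface $\Sigma$ is the set where $M\ge0$ and $\det M=0$. A unit null vector $v$ of $M$ obeys
\be
(1-\kappa_i)v_i=c\,u_i~,\qquad c:=-b\,u\cdot v~.
\label{eq:null}
\ee
If $\kappa_1>1$ and $\kappa_2\ge1$, then $M$ is negative on the vector $(u_2,-u_1,0,\dots)$. If all $\kappa_i\le1$ and at most one equals $1$, then $M>0$. This leaves three kinds of points on $\Sigma$.
\begin{itemize}
\item {\it Type I.} One parameter, say $\kappa_1$, exceeds $1$, and the others are less than $1$. Put $\zeta_i=1/(1-\kappa_i)$. The condition $\det M=0$ is $1+b\sum_i\kappa_i\zeta_i=0$. Thus
\be
\av{\zeta}=1~,\qquad \zeta_1\le2-n~,\qquad v_i=c\,u_i\zeta_i~,\qquad c^{-2}=\av{\zeta^2}-1~.
\label{eq:typeI}
\ee
These are the generic points. They include the single-charge points $\kappa_1=3/2,\,2,\,3$.
\item {\it Type II.} Two of the $\kappa_i$ equal $1$, and the others are less than $1$.
\item {\it Type III.} Three or four of the $\kappa_i$ equal $1$, and any other is less than $1$.
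\end{itemize}
For types II and III, $c=0$. The null vectors are supported on the indices with $\kappa_i=1$ and satisfy $\sum_iv_i=0$.

\subsection{Static exponents}

Anticipating $\nu=\gamma/2$ and $\eta=0$ from \sect{dynamic}, the exponents are%
\footnote{Parts of the thermodynamic analysis are known. For type I, see Refs.~\citen{CaiSoh,CveticGubser,HarmarkObers}. The interpretation of \eq{known} by a cubic potential appears in Ref.~\citen{Natsuume26}. For the ${\cal N}=4$ SYM at equal chemical potentials, the broken branch, the third-order transition and the instability of that branch were found in Refs.~\citen{AO,Ordered}.}
\be
\begin{array}{l|cccccc}
 & \alpha&\beta&\gamma&\delta&\nu&\eta\\ \hline
\mbox{type I} & 1/2&1/2&1/2&2&1/4&0\\
\mbox{type II} & 0&1/2&1&3&1/2&0\\
\mbox{type III} & -1&1&1&2&1/2&0
\end{array}
\label{eq:table}
\ee
To derive the first four columns, rescale $\hat\mu\to(1+\varsigma)\hat\mu$ from a critical point. This changes $T$ at fixed $\mu_i$, and $\eT$ is a positive multiple of $-\varsigma$ at leading order. Let $\lambda$ be the eigenvalue of $M$ which vanishes on $\Sigma$.

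For type I, differentiate along the null direction $\delta u_i=(1+\kappa_i)u_i\zeta_i$. The first three derivatives of $\ln\Phi$ are $-1$, $-1$ and $2b\sum_i\kappa_i^2(\kappa_i-3)\zeta_i^3$. Using $\av\zeta=1$, one gets
\be
\frac{\Phi'''}{\Phi}=-2b\av{\zeta(\zeta-1)(2\zeta-1)}=2b\Big[C\Big(n-2+\sum_{j\ge2}t_j\Big)-\sum_{j\ge2}C(t_j)\Big],
\ee
where $t_j=\zeta_j-1\ge0$ and $C(t)=t(1+t)(1+2t)$. The function $C$ is increasing and superadditive for $t\geq0$, so $\Phi'''>0$. Also, $\varsigma$ couples linearly to this direction because $c\ne0$. So every type I point is a nondegenerate fold. The order parameter and $\lambda$ scale as $\eT^{1/2}$, and the singular part of ${\cal F}$ as $\eT^{3/2}$. This gives the first row.

For types II and III, let $k$ of the $\kappa_i$ equal $1$, including $\kappa_1$. The branch on which they remain equal is smooth. On it, $M\psi=\varsigma u$ gives $\psi_1=\varsigma/(bk)$, so $\lambda=1-\kappa_1\propto\eT$ and $\gamma=1$.

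On the other branches, equal chemical potentials force these $u_i$ to take the values $e^{\pm\vartheta}$, with multiplicities $k_\pm$. For the remaining charges, $u_j/(1+\kappa_j)\propto1/\cosh\vartheta$. Then $\hat\mu_1=b\Phi/(2\cosh\vartheta)$ gives
\be
1+\varsigma=(\cosh\vartheta)^{bk/2-1}\,e^{b(k_+-k_-)\vartheta/2}\,\big[1-O(\vartheta^2)\big]~.
\ee
The last factor comes from the remaining charges and is at most $1$. Note that $bk/2<1$.

For type II, one has $k_+=k_-=1$, so $\vartheta^2\propto\eT$. The potential is even, and its quartic coefficient is negative. For type III, a branch with $k_+\neq k_-$ has $\vartheta\propto\eT$. The potential has the cubic term $\sum_i\psi_i^3$ of the $k$-state Potts model.%
\footnote{For $k=4$, there is also the special direction $k_+=k_-=2$, along which the cubic term vanishes.}
The two branches differ in ${\cal F}$ by $\eT^2$ for type II and by $\eT^3$ for type III. This gives the other two rows.

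The broken branches are unstable. They contain a pair with $\kappa_1\kappa_2=1$, and the corresponding minor of $M$ is $-(1-b)(\kappa_1+\kappa_2-2)<0$. So $\alpha$ and $\beta$ in the last two rows refer to unstable solutions, and all of $\Sigma$ is a spinodal.

\section{Dynamic critical phenomena of R-charged black holes}\label{sec:dynamic}

\subsection{Perturbation equations}

Consider scalar-type perturbations proportional to $e^{-i\omega t+iqx}$, and put $K=q^2/(d-2)^2$. We use the Regge-Wheeler gauge, where $\delta g_{tx}=\delta g_{yx}=0$ and the spatial metric has no traceless part. The traceless Einstein equation then says that $\sqrt{-g}\,g^{xx}$ is unperturbed \cite{KI}.

This condition is built into \eq{ansatz}. Hence, apart from $\delta g_{ty}$, {\it the general perturbation of the metric and the scalars is a perturbation of the functions $H_i$ and $\Delta$.} Let us write
\be
\delta H_i=\phi_i=H_ih_i~,\qquad p=\av h~,\qquad \delta\Delta=D=\Delta\sigma=Pp-\ell~,
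\ee
\be
\delta F_{i,xt}=iq\cA_i~,\qquad \delta(H_i^2F_{i,yt})=e_i~.
\ee

First take $\omega=0$. Substitute \eq{ansatz}, with arbitrary functions $H_i$, $\Delta$, $A_i$ of $(y,\vec x)$, into \eq{action}. Up to total derivatives, $-16\pi G\sqrt{-g}\,{\cal L}=\frac{d-2}2L$, where
\begin{align}
L={}&\av{\Delta\frac{H'^2}{H^2}-\Delta'\frac{H'}{H}}-\sum_iH_i^2A_i'^2-P(S_1^2-S_2)\nonumber\\
&+\frac1{(d-2)^2}\Big[(\nabla\ln\Delta)^2-\nabla\ln\Delta\cdot\nabla\ln P+\av{(\nabla\ln H)^2}-\sum_i\frac{H_i^2}{\Delta}(\nabla A_i)^2\Big].
\label{eq:L}
\end{align}
A prime is $\partial_y$, and $\nabla$ now acts on $\vec x$. The static equations are the Euler-Lagrange equations of $L$ together with the $yy$ and $yx$ Einstein equations. In particular, the Gauss law and the $yx$ equation are
\be
e_i'=\frac{KH_i^2}{\Delta}\cA_i~,\qquad
D'-\frac12S_1D=\av{\Big(\frac{\Delta'}2-\frac\Delta H\Big)h}+\sum_iQ_i\cA_i~.
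\label{eq:constraints}
\ee

At large $y$, we allow no source for the metric or the scalars:%
\footnote{For $d=3$ the scalars admit more than one quantization. \eq{falloff} selects the one obeyed by the black holes (\ref{eq:solution}) themselves.}
\be
\phi_i=O(1)~,\qquad \phi_i'=O(y^{1-n})~,\qquad \ell=O(y)~,\qquad \cA_i\to\delta\mu_i^{\rm ext}~.
\label{eq:falloff}
\ee
At $q=0$, varying the parameters of \eq{solution} gives solutions with constant $\phi_i$ and $e_i$. We call them {\it thermodynamic modes}. The Appendix shows that there are no other regular solutions obeying \eq{falloff}, apart from a shift of $y$ and constants in $\cA_i$. So no other homogeneous zero mode can mix with the critical mode.

\subsection{Horizon conditions}

Now let $K\to0$ with $\omega/K$ bounded, and drop terms of relative order $\omega$.

The background is invariant under $t\to-t$ combined with charge conjugation. The odd perturbations are $\delta g_{ty}$ and $\delta F_{xy}$. The $ty$ Einstein equation and the radial Maxwell equations have the form $q^2\delta g_{ty}=O(\omega)$ and $q\,\delta F_{xy}=O(\omega)$. The odd fields enter the even equations only through a time derivative. Hence the even fields obey the static equations for $y>0$, up to terms of order $\omega^2/K=O(\omega)$.

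The frequency then enters only through the incoming-wave condition. This is regularity in the coordinate
\be
t_+=t+\int\frac{\sqrt P\,dy}{(d-2)\Delta}~.
\ee
The associated factor $y^{-i\omega/4\pi T}$ differs from $1$ at order $\omega$. So $\phi_i$, $D$, $e_i$ and $\cA_i$ are finite at $y=0$. Two further relations contain the ratio $\omega/K$ and must be kept.

First, $e_i\propto e^{-i\omega t_+}$ at the horizon, so the Gauss law gives
\be
\cA_i(0)=-\frac{i\omega\sqrt m}{(d-2)K}\,\frac{e_i(0)}{a_i^2}~.
\label{eq:Ohm}
\ee

Second, the horizon is displaced to $y=y_h$, where $wy_h+D(0)=0$. Its generators point along the gradient of $y-y_h$, so they move with velocity
\be
\frac{dx}{dt_+}=-g^{xx}g_{t_+y}\,\partial_xy_h=-\frac{\partial_xy_h}{(d-2)\sqrt m}~.
\ee
The area density $\sqrt P$ changes by the fraction $p_h/2$, where $p_h=p(0)+S_1(0)y_h$. The linearized Raychaudhuri equation sets the expansion to zero:
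\be
-\frac{i\omega}2p_h+\frac{q^2y_h}{(d-2)\sqrt m}=0~.
\label{eq:Ray}
\ee

The shift $(\phi_i,D,\cA_i)=y_h(1,\Delta',A_i')$ solves the static equations up to $O(Ky_h)=O(\omega)$ and obeys \eq{falloff} with no source. We add it to the solution. Then $D(0)=0$ and $p(0)=p_h$. The charge per entropy at the horizon defines the order parameter $\psi$:
\be
e_i(0)-\tfrac12Q_i\,p(0)=\sqrt m\,\delta u_i=\sqrt m\,a_i\psi_i~.
\label{eq:psi}
\ee
Equations (\ref{eq:Ohm}), (\ref{eq:Ray}) and the $yx$ equation at $y=0$ now give
\be
\cA_i(0)=-\frac{i\omega m}{(d-2)K}\frac{\psi_i}{a_i}~,\qquad
D'(0)=\frac w2\,p(0)+\sum_iQ_i\cA_i(0)~.
\label{eq:horizon}
\ee

\subsection{The susceptibility}

Let a tilde denote the thermodynamic mode with $\delta m=0$ and order parameter $\tilde\psi$. The linearized momenta of \eq{L} conjugate to $\ln H_i$, $\Delta$ and $A_i$ are $n_i(2\Delta h_i'+2D/H_i-D')$, $-p'$ and $-2e_i$. The symplectic current of the two perturbations is therefore
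\begin{align}
W={}&2\Delta\av{h\tilde h'-\tilde hh'}+2\av{\frac{\tilde Dh-D\tilde h}{H}}+\tilde pD'-p\tilde D'+\tilde Dp'-D\tilde p'\nonumber\\
&-2\sum_i(\cA_i\tilde e_i-\tilde\cA_ie_i)~.
\end{align}
The tilded mode solves the $K=0$ equations, so only the second line of \eq{L} contributes to $W'$:
\be
W'=-2Kg~,\qquad g=\sigma\tilde\sigma-\frac{\sigma\tilde p+\tilde\sigma p}2+\av{h\tilde h}-\sum_i\frac{H_i^2}\Delta\cA_i\tilde\cA_i~.
\label{eq:g}
\ee

At infinity, substitute $D=Pp-\ell$ and $\tilde D=P\tilde p-\tilde\ell$. The terms containing $P$ combine into $2P\tilde p\av{\phi'/H}$. By \eq{falloff}, the first line of $W$ is $O(1/y)$. Hence
\be
W(\infty)=-2\sum_i\big(\tilde e_i\,\delta\mu^{\rm ext}_i-e_i(\infty)\,\delta\tilde\mu_i\big)~.
\ee
At the horizon, \eq{GD} gives $\tilde D'(0)=w\tilde p(0)/2-\sum_iQ_i\delta\tilde\mu_i$. Using \eq{horizon},
\be
W(0)=-2\sqrt m\sum_ia_i\tilde\psi_i\cA_i(0)+p(0)\sum_iQ_i\delta\tilde\mu_i~.
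\ee
Now integrate \eq{g}, and use Eqs.~(\ref{eq:dmu}), (\ref{eq:psi}) and (\ref{eq:horizon}). The result is
\be
\tilde\psi\cdot\left[M-\frac{i\omega\sqrt m}{(d-2)K}\right]\psi+\frac Km\int_0^\infty g\,dy=\frac1m\sum_i\tilde e_i\,\delta\mu_i^{\rm ext}~.
\label{eq:master}
\ee
We replaced $e_i(\infty)$ by $e_i(0)$ in the term multiplying $\delta\tilde\mu_i$. The error is $O(K\delta\tilde\mu)$, which is negligible in both limits below.%
\footnote{The Appendix also shows that the radial equations can be solved order by order for given $\delta s$ and $e_i$. What remains is one boundary condition for each $\cA_i$ and the second relation in \eq{horizon}. The latter fixes $\delta m$, and \eq{master} for all $\tilde\psi$ expresses the former. So \eq{master} is sufficient as well as necessary.}

Away from $\Sigma$, the integral is subleading. With no source, $\psi$ is an eigenvector of $M$, with eigenvalue $\lambda_a$, and
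\be
\omega=-iD_aq^2~,\qquad D_a=\frac{\lambda_a}{(d-2)\sqrt m}~.
\label{eq:D}
\ee
For example, $d=4$ with charges $(\kappa,\kappa,0)$ has a mode with $2\pi TD_a=(1-\kappa)/(1+\kappa)$. This agrees with Eq.~(5.26) of Ref.~\citen{GIKS2}.

Now take a background at distance $\epsilon$ from $\Sigma$, with $K\sim\delta\mu^{\rm ext}\sim\epsilon$ and $\omega\sim\epsilon^2$. At zeroth order, $\cA_i$ vanishes at both ends. By the Appendix and \eq{horizon}, the solution is a thermodynamic mode with $\delta T=\delta\mu_i=0$. Thus $\delta m=0$, and $\psi$ is a multiple of a null vector $v$.

For $\psi=v$, the condition $\delta m=0$ gives $\delta\ln y_0=2c$. The null mode is then
\be
h_i=\frac{a_ih_i^0}{H_i}~,\quad h_i^0=2(u_iv_i+c)~,\quad D=Pp-2cm~,\quad \cA_i=-\frac{\mu_iy\,h_i}{H_i}~.
\label{eq:mode}
\ee
From \eq{null},
\be
(1-\kappa_i)h_i^0=2c~,\qquad u_ih_i^0=2v_i~,\qquad e_i=Q_ih_i^0=2\sqrt m\,v_i~.
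\label{eq:relations}
\ee
Choose $\tilde\psi$ to be the eigenvector of $M$ with the small eigenvalue $\lambda$. Then $\delta\tilde\mu=O(\epsilon)$, and every term in \eq{master} is $O(\epsilon)$. The integral may be evaluated on the null mode. For $\chi_{ij}=\delta\rho_i/\delta\mu_j^{\rm ext}$, we obtain the leading singular behavior
\be
\chi_{ij}(\omega,q)\simeq\frac{d-2}{4\pi G}\,\frac{v_iv_j}{\lambda+\dfrac{\Gamma q^2}{(d-2)^2}-i(d-2)\sqrt m\,\dfrac\omega{q^2}}~,\qquad
\Gamma:=\frac1m\int_0^\infty g\,dy~.
\label{eq:chi}
\ee
This is \eq{modelB}. For type III, one sums over the small eigenvalues of $M$. We will see that $\Gamma$ is the same for all unit null vectors in that case.

The integrand can be simplified. Put $V=\av{h^2}-p^2$. Using $\mu_i^2=m\kappa_i/a_i^2$, one has
\be
\Delta(g-\sigma^2)=PV+m\av{h\left[2c-h\Big(1+y+\frac{\kappa y^2}{a^2}\Big)\right]}.
\ee
The polynomial in parentheses equals $H(a+\kappa y)/a^2$. By \eq{relations}, the square bracket is $-\kappa h^0H/a$. So the last term is $-m\av{\kappa(h^0)^2}=-4m$, and
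\be
\Gamma=\frac1m\int_0^\infty dy\left[\Big(\frac{Pp-2cm}{\Delta}\Big)^2+\frac{PV-4m}{\Delta}\right].
\label{eq:Gamma}
\ee
The integrand is regular at $y=0$ and is $O(y^{-2})$ at infinity. It is rational in $y$ for $d=3,4$, and in $\sqrt{y+1}$ for $d=6$.

\subsection{Positivity of the gradient coefficient}

Put $\tau=1+y/2$. We show that, at every point of $\Sigma$ and for all $y\geq0$,
\be
\tau S_1>1~,\qquad \tau^2V\ge4~.
\label{eq:ineq}
\ee
Since $S_1=P'/P$, the first inequality says that $P/\tau^2$ increases from its value $m$ at $y=0$. It also implies $T>0$, and $\Delta>0$ for $y>0$. Together, the two inequalities give
\be
\Gamma\ge\frac4m\int_0^\infty\frac{P/\tau^2-m}{\Delta}\,dy>0~.
\label{eq:bound}
\ee

For types II and III, all $a_i\le2$, so $\tau S_1\ge n/2>1$. Also, $h_i=2v_i/\tau$ and $p=c=0$, so $\tau^2V=4$. Thus the bound (\ref{eq:bound}) is saturated for every unit null vector.

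For type I, \eq{typeI} gives $2<a_1\le2+1/(n-2)$, and the other $a_j$ are less than $2$. Hence $\tau/H_1\ge1/a_1$ and $\tau/H_j>1/2$, so
\be
\tau S_1>\frac{n-1}2+\frac{n-2}{2n-3}\ge1~.
\ee
The last step uses $n\ge5/2$.

For the second inequality, define $\theta_i=y/(2H_i)$, $\bar\theta=y/(2\tau)$ and $B=\av\theta=yS_1/2$. From $h_i^0=2c\zeta_i$ and $H_i=2\tau-1/\zeta_i$, one finds
\be
\tau h_i=2c(\zeta_i-\theta_i)~,\qquad 2\zeta_i\theta_i=\bar\theta\zeta_i+(1-\bar\theta)\theta_i~.
\ee
Substitute these into $V$ and use \eq{typeI}. With $\av{\theta^2}\ge B^2/n$, one gets
\be
\frac{\tau^2V-4}{4c^2}=(B-\bar\theta)(1-B)+\av{\theta^2}\ \ge\ (B-\bar\theta)(1-B)+\frac{B^2}n~.
\label{eq:concave}
\ee
The first inequality of \eq{ineq} gives $B\ge\bar\theta$. Also, $H_i\ge y+1$ gives $B\le nr$, where $r=y/(2y+2)$ and $\bar\theta=r/(1-r)$. The right-hand side of \eq{concave} is concave in $B$. Its values at these two endpoints are
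\be
\bar\theta^2/n\qquad\mbox{and}\qquad (n-1)\,\bar\theta\,[1-nr(1-r)]~.
\ee
Both are nonnegative, because $r(1-r)\le1/4$ and $n\le4$. This proves \eq{ineq}.

Therefore \eq{exponents} holds on all of $\Sigma$. The correlation length and the critical mode are
\be
\xi^2=\frac{\Gamma}{(d-2)^2\lambda}~,\qquad
\omega=-\frac{i\,\Gamma}{(d-2)^3\sqrt m}\,q^2\left(q^2+\xi^{-2}\right).
\label{eq:final}
\ee
This completes \eq{table}. In particular, the single-charge M2 and M5 black holes have $\nu=1/4$ and $\eta=0$, not the values suggested by hyperscaling.

\subsection{The ${\cal N}=4$ SYM}

For $d=4$, one has $w=4-2\det M$. So on $\Sigma$,
\be
2\pi T=\frac4{\sqrt m}~,\qquad \Delta=y\,(y^2+4y\cosh\varphi+4)~,\qquad 4\cosh\varphi:=3+\sum_i\kappa_i~.
\ee
The null mode (\ref{eq:mode}) has $\sum_i\phi_i=-2c$ and $\sum_i\phi_i^2=16+12c^2$. It follows that $D=-2cy(y-2)$ and $PV-4m=8(2+c^2)y$. The two integrals needed are
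\be
\int_0^\infty\frac{y\,dy}{\Delta}=\frac{\varphi}{2\sinh\varphi}~,\qquad
\int_0^\infty\frac{y^2(y-2)^2}{\Delta^2}\,dy=\frac{1-\varphi/\sinh\varphi}{2(\cosh\varphi-1)}~.
\ee
Hence, for arbitrary critical charges,
\be
\Gamma=\frac1m\left[4(2+c^2)\frac{\varphi}{\sinh\varphi}+2c^2\,\frac{1-\varphi/\sinh\varphi}{\cosh\varphi-1}\right].
\label{eq:Gamma4}
\ee

With $\mathfrak w=\omega/2\pi T$ and $\mathfrak q=q/2\pi T$, the critical mode is $i\mathfrak w=2\lambda\mathfrak q^2/m+8\Gamma\mathfrak q^4/m^2$. Near the critical points of the three symmetric families, this becomes
\begin{align}
(\kappa,0,0):\quad & i\mathfrak w\simeq\frac{2-\kappa}3\,\mathfrak q^2+\frac{32}{27}(1+2\ln2)\,\mathfrak q^4~,\\
(\kappa,\kappa,0):\quad & i\mathfrak w\simeq\frac{1-\kappa}2\,\mathfrak q^2+\frac43\ln2\;\mathfrak q^4~,\\
(\kappa,\kappa,\kappa):\quad & i\mathfrak w\simeq\frac{1-\kappa}4\,\mathfrak q^2+\frac1{4\sqrt5}\ln\frac{3+\sqrt5}2\;\mathfrak q^4~.
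\end{align}
In the first case, $2-\kappa\simeq4\sqrt{2\eT}$, so
\be
(2\pi T\xi)^2\simeq\frac{4\sqrt2}9\,(1+2\ln2)\,\eT^{-1/2}~.
\ee

Just outside the stable region, \eq{final} also gives the edge of the unstable band, $\mathfrak q_*^2\simeq-m\lambda/4\Gamma$. Reference~\citen{Striped} found $\mathfrak q_*\simeq0.453$ numerically at $\kappa_i=(1.1,1.1,0.8)$. The nearby critical point $(1,1,0.8)$ has $m=36/5$, $\varphi=\ln(5/2)$ and $c=0$. With $\lambda=-0.1$, our leading-order formula gives $\mathfrak q_*\simeq0.43$. The $5\%$ difference is of the size expected from the neglected $O(\lambda)$ correction.

To summarize, the critical correlator of R-charged black holes follows analytically from the bulk equations. The static universality class depends on the charges, but the dynamic class is model B with $z=4$ at every critical point of all three branes.

These statements concern long wavelengths in classical supergravity with the fields of \eq{action}. We have not excluded instabilities at finite $q$ or instabilities of charged fields, which may occur before $\Sigma$ is reached. The mode-mode couplings of model H are suppressed at large $N_c$ \cite{NO} and are not included.

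\appendix
\section{Absence of other homogeneous zero modes}

Take a regular static solution at $q=0$ which obeys \eq{falloff}. Shift $y$ so that $D(0)=0$, and subtract the thermodynamic mode with the same $\delta s$ and $e_i$. Then $e_i=0$ and $p(0)=\ell(0)=0$. We show that $\phi_i=\ell=0$, so that only constants in $\cA_i$ remain.

The $\Delta$ equation of \eq{L} is $\av{H''/H}=0$. The $yy$ Einstein equation is
\be
\av{\Delta\frac{H'^2}{H^2}-\Delta'\frac{H'}H}-\sum_i\frac{Q_i^2}{H_i^2}+P(S_1^2-S_2)=0~.
\ee
Combined with these two, the weighted sum of the $H_i$ equations gives $\Delta''=P(S_1^2-S_2)$. Each $H_i$ equation then reads
\be
\Big(\frac{\Delta H_i'}{H_i}\Big)'=\frac{PS_1}{H_i}-\frac{P+Q_i^2}{H_i^2}~.
\ee
Linearizing at fixed $Q_i$, with $j=\av{\phi'/H}$, one finds
\be
j'=-\av{\frac{\phi'}{H^2}}~,\qquad
\Big(\frac{\Delta\phi_i'}{H_i^2}\Big)'=\frac{\ell'-Pj}{H_i^2}+\frac{m\phi_i-\ell}{H_i^3}~.
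\label{eq:lin}
\ee

Define
\begin{gather}
k=\frac j{S_1}~,\qquad f_i=\phi_i-\frac p{S_1}~,\qquad J_i=\frac{\Delta(\phi_i'-k)}{H_i^2}~,\qquad Z=\av{\frac f{H^2}}~,\nonumber\\
U=\ell'-Pj-(\Delta k)'~,\qquad Y=2\Delta k-\ell+\frac{mp}{S_1}~.
\end{gather}
Then $\av{f/H}=\av{HJ}=0$ and $(p/S_1)'=k-Z/S_1$. From \eq{lin},
\be
J_i'=\frac U{H_i^2}+\frac{mf_i+Y}{H_i^3}~,\qquad f_i'=\frac{H_i^2J_i}\Delta+\frac Z{S_1}~,\qquad \Delta k'=-\frac{\av J}{S_1}~.
\ee
Differentiating $\av{HJ}=0$ gives
\be
\av J+S_1U+mZ+S_2Y=0~.
\label{eq:alg}
\ee
Using $\Delta'=PS_1-m$, one then gets $Y'=\Delta k'-U-mZ/S_1=S_2Y/S_1$. So $S_1Y$ is constant. It vanishes at the horizon, and hence $Y=0$.

With $Y=0$ and \eq{alg}, one obtains
\be
\av{Jf}'=\frac{\av{H^2J^2}}\Delta+m\left(\av{\frac{f^2}{H^3}}-\frac{Z^2}{S_1}\right).
\ee
Both terms on the right are nonnegative, the second by the Cauchy-Schwarz inequality. The quantity $\av{Jf}$ vanishes at the horizon and, by \eq{falloff}, at infinity. Thus $J_i=0$, and $f_i/H_i$ is independent of $i$. Since $\av{f/H}=0$, we get $f_i=0$.

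So all $\phi_i$ are equal, with constant slope $k$. They are bounded and $p(0)=0$, so they vanish. Finally, $Y=0$ gives $\ell=0$.

At fixed $\delta s$ and $e_i$, the free horizon data are the independent scalar values and $D'(0)$. They are equal in number to the sources to be removed, which are the scalar sources and the normalization of the boundary time. We have shown that the linear map from the data to the sources is injective. It is therefore invertible, and the inhomogeneous radial equations of the small-$K$ expansion have unique solutions.

\begin{thebibliography}{99}
\bibitem{Maldacena} J.~M.~Maldacena, Adv.\ Theor.\ Math.\ Phys.\ {\bf 2} (1998), 231, hep-th/9711200.
\bibitem{BCS} K.~Behrndt, M.~Cveti\v c and W.~A.~Sabra, Nucl.\ Phys.\ B {\bf 553} (1999), 317, hep-th/9810227.
\bibitem{Cvetic} M.~Cveti\v c et al., Nucl.\ Phys.\ B {\bf 558} (1999), 96, hep-th/9903214.
\bibitem{CaiSoh} R.-G.~Cai and K.-S.~Soh, Mod.\ Phys.\ Lett.\ A {\bf 14} (1999), 1895, hep-th/9812121.
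\bibitem{CveticGubser} M.~Cveti\v c and S.~S.~Gubser, JHEP {\bf 07} (1999), 010, hep-th/9903132.
\bibitem{MNO} K.~Maeda, M.~Natsuume and T.~Okamura, ``Dynamic critical phenomena in the AdS/CFT duality,'' arXiv:0809.4074.
\bibitem{Buchel} A.~Buchel, Nucl.\ Phys.\ B {\bf 841} (2010), 59, arXiv:1005.0819.
\bibitem{Review} M.~Natsuume, ``Critical phenomena in the AdS/CFT duality,'' Prog.\ Theor.\ Phys.\ Suppl.\ {\bf 186} (2010), 491.
\bibitem{HarmarkObers} T.~Harmark and N.~A.~Obers, JHEP {\bf 01} (2000), 008, hep-th/9910036.
\bibitem{JMM} S.~Jain, S.~Mukherji and S.~Mukhopadhyay, ``Notes on R-charged black holes near criticality and gauge theory,'' arXiv:0906.5134.
\bibitem{Jain} S.~Jain, ``Holographic electrical and thermal conductivity in strongly coupled gauge theory with multiple chemical potentials,'' arXiv:0912.2228.
\bibitem{GIKS1} L.~Gladden, V.~Ivo, P.~Kovtun and A.~O.~Starinets, ``Instability in ${\cal N}=4$ supersymmetric Yang-Mills theory at finite density,'' arXiv:2412.12353.
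\bibitem{GIKS2} L.~Gladden, V.~Ivo, P.~Kovtun and A.~O.~Starinets, ``Hydrodynamics with multiple charges and holography,'' arXiv:2507.21346.
\bibitem{Striped} A.~Buchel, ``Striped phases of ${\cal N}=4$ SYM at finite density,'' arXiv:2611.06421.
\bibitem{Natsuume26} M.~Natsuume, ``The dual Ginzburg-Landau theory for a holographic superfluid/superconductor: Critical dynamics,'' arXiv:2605.20415.
\bibitem{HH} P.~C.~Hohenberg and B.~I.~Halperin, Rev.\ Mod.\ Phys.\ {\bf 49} (1977), 435.
\bibitem{DGZ} A.~Donos, J.~P.~Gauntlett and V.~Ziogas, ``Diffusion for holographic lattices,'' arXiv:1710.04221.
\bibitem{DKP} A.~Donos, P.~Kailidis and C.~Pantelidou, ``Holographic dissipation from the symplectic current,'' arXiv:2208.05911.
\bibitem{DK} A.~Donos and P.~Kailidis, ``Nearly critical holographic superfluids,'' arXiv:2210.06513.
\bibitem{AO} A.~Anabal\'on and J.~Oliva, ``Plasma-plasma third order phase transition from type IIB supergravity,'' arXiv:2405.04611.
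\bibitem{Ordered} A.~Buchel, ``The ordered phase of charged ${\cal N}=4$ SYM plasma,'' arXiv:2501.01856; ``The ordered phase of charged ${\cal N}=4$ SYM plasma from STU,'' arXiv:2501.12403.
\bibitem{KI} H.~Kodama and A.~Ishibashi, Prog.\ Theor.\ Phys.\ {\bf 110} (2003), 701, hep-th/0305147.
\bibitem{NO} M.~Natsuume and T.~Okamura, ``Dynamic universality class of large-$N$ gauge theories,'' arXiv:1012.0575.
\end{thebibliography}

\end{document}
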